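\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Separable Families Never Attain the Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is \emph{$s$-separable} if any $s$ of its members can be recovered from their union. Such a family is a nonadaptive group testing design that finds exactly $s$ defective items with $n$ tests and makes no errors. If $M_s(n)$ is the largest size of an $s$-separable family, then counting the possible unions gives
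\[
R(s)\triangleq\limsup_{n\to\infty}\frac1n\log_2M_s(n)\leq\frac1s .
\]
D'yachkov, Vorob'ev, Polyanskii and Shchukin conjectured that this inequality is strict for every $s\geq2$. Earlier results cover $s=2$, $s=3$ and $s\geq11$. We give an explicit upper bound which shows that $R(s)<0.89/s$ for every $s\geq4$, and thereby prove the conjecture. The proof projects a separable family onto the coordinates missed by several random members and applies a weighted inequality to the resulting \emph{cancellative family}.
\end{abstract}

\section{Problem Formulation and Main Result}

Write $[n]\triangleq\{1,\dots,n\}$, and let $s\geq2$ be an integer. A family $\mF$ of subsets of $[n]$ is called \emph{$s$-separable} if no two different subfamilies of $\mF$ with exactly $s$ members have the same union. Define
\begin{align*}
M_s(n)\triangleq\max\big\{|\mF|:~\mF\text{ is an $s$-separable family of subsets of }[n]\big\}.
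\end{align*}
The \emph{optimal rate} of $s$-separable families is
\begin{align*}
R(s)\triangleq\limsup_{n\to\infty}\frac1n\log M_s(n),
\end{align*}
where all logarithms are to the base $2$. There are only $2^n$ possible unions, so $\binom{M_s(n)}{s}\leq2^n$. This gives the \emph{counting bound}
\begin{align}
R(s)\leq\frac1s.\label{eq:counting}
\end{align}

Families with distinct unions go back to Kautz and Singleton~\cite{KS}. In group testing, the members of $\mF$ are items, and the $i$-th test pools the items that contain $i$. The positive tests form the union of the defective items. Hence $R(s)$ is the best zero-error rate of nonadaptive group testing when the number of defectives is known to be $s$. In this context $s$-separable families are also called \emph{disjunctive $s$-designs}. If a vanishing probability of error is allowed, then the rate $1/s$ is achievable~\cite{Malyutov}. To ask whether \eqref{eq:counting} is strict is thus to ask whether forbidding errors costs a positive fraction of the tests.

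For $s=2$, the problem was studied by Frankl and F\"uredi~\cite{FF}, and Coppersmith and Shearer~\cite{CS} proved that $R(2)\leq0.4998$. For larger $s$, upper bounds have been derived from those for list-decoding superimposed codes~\cite{DRsurvey,DVPS}. In this way, D'yachkov, Vorob'ev, Polyanskii and Shchukin~\cite{DVPS} proved that $R(s)<1/s$ for $s\geq11$, and they conjectured the same for $3\leq s\leq10$. F\"uredi's bound for cancellative codes~\cite{Furedi} implies that
\begin{align}
R(s)\leq\log\frac{s+2}{s+1}.\label{eq:furedi}
\end{align}
This settles the case $s=3$, since $\log(5/4)<1/3$, but it is weaker than \eqref{eq:counting} for every $s\geq4$. For $4\leq s\leq10$, we know of no earlier improvement on the counting bound.

We prove the conjecture in all the remaining cases. For an integer $k\geq2$, put
\begin{align}
c_k\triangleq\frac{(k-1)^{k-1}}{k^k}=\frac1k\Big(1-\frac1k\Big)^{k-1}\leq\frac1{2k}.\label{eq:ck}
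\end{align}
We use the convention $0^0=1$.

\begin{theorem}\label{thm:main}
Let $s\geq3$. For an integer $k$ with $2\leq k\leq(s+1)/2$ and a real number $0<\lambda<1$, put $j\triangleq s+1-2k$ and
\begin{align}
R_{k,\lambda}(s)\triangleq
\frac{j^j}{(j+1)^{j+1}}\cdot
\frac{\big[\log\big(\lambda^{-1}+c_k\lambda^{k-1}\big)\big]^{j+1}}{\big[\log\lambda^{-1}\big]^{j}}.
\label{eq:def-R}
\end{align}
Then
\begin{align*}
R(s)\leq\min_{2\leq k\leq(s+1)/2}~\inf_{0<\lambda<1}R_{k,\lambda}(s).
\end{align*}
\end{theorem}

For $s=3$, the theorem returns F\"uredi's value $\log(5/4)$. For $4\leq s\leq10$, substituting the parameters below into \eqref{eq:def-R} gives the following bounds, with all entries rounded up.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccccc}
$s$ & 4 & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
$k$ & 2 & 2 & 3 & 3 & 3 & 3 & 4\\
$\lambda$ & 0.75 & 0.64 & 0.85 & 0.75 & 0.70 & 0.66 & 0.77\\ \hline
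$R_{k,\lambda}(s)$ & 0.2204 & 0.1726 & 0.1383 & 0.1092 & 0.0914 & 0.0793 & 0.0671\\
$1/s$ & 0.2500 & 0.2000 & 0.1667 & 0.1429 & 0.1250 & 0.1112 & 0.1000
\end{tabular}
\end{center}
For example, the first column is the bound
\begin{align*}
R(4)\leq\frac{[\log(73/48)]^2}{4\log(4/3)}<0.2204 .
\end{align*}
In every column we have $sR_{k,\lambda}(s)<0.89$. The next remark treats all larger values of $s$.

\begin{remark}\label{rem:large}
Let $s\geq11$. Take $k=\lfloor(s-3)/2\rfloor\geq4$ and $\lambda=4^{-1/k}$. Then $\log\lambda^{-1}=2/k$, and \eqref{eq:ck} gives
\begin{align*}
\log\big(\lambda^{-1}+c_k\lambda^{k-1}\big)
=\frac2k+\log\Big(1+\frac{c_k}4\Big)
\leq\frac2k\Big(1+\frac{\log e}{16}\Big)<\frac2k\cdot1.091 .
\end{align*}
Consequently,
\begin{align*}
kR_{k,\lambda}(s)<\frac{2j^j}{(j+1)^{j+1}}\cdot1.091^{\,j+1}.
\end{align*}
If $s$ is odd, then $j=4$, the right-hand side is less than $0.254$, and $s/k\leq11/4$. If $s$ is even, then $j=5$, the right-hand side is less than $0.226$, and $s/k\leq3$. In both cases $sR_{k,\lambda}(s)<0.7$.
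\end{remark}

The table and Remark~\ref{rem:large}, together with the results of~\cite{CS} and~\cite{Furedi} for $s=2$ and $s=3$, prove the conjecture.

\begin{corollary}
We have $R(s)<0.89/s$ for every $s\geq4$, and $R(s)<1/s$ for every $s\geq2$.
\end{corollary}

The proof of Theorem~\ref{thm:main} shows that a family which is too large has two members whose symmetric difference is covered by $s-1$ others. Of these $s-1$ members, $j$ are chosen at random, and the remaining $2k-2$ are found by a counting argument. Section~\ref{sec:cancellative} carries out the counting argument and puts it in the form of a weighted inequality for cancellative families. Section~\ref{sec:projection} applies this inequality on the coordinates missed by the $j$ random members. Section~\ref{sec:proof} completes the proof.

Both steps build on known ideas. The counting argument follows F\"uredi~\cite{Furedi} and Shangguan and Tamo~\cite{ST}. Deleting the coordinates covered by a member underlies the recursive bounds of~\cite{DR,DVPS,Furedi}, and K\"orner and Sinaimeri~\cite{KSi} used a one-step reduction of this kind for $2$-cancellative families. Our gain over the recursive bounds comes from following the sizes of the projected members through all $j$ deletions. If the members are large, then many coordinates are deleted. If they are small, then so are their projections, and the weighted inequality is stronger.

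\section{Cancellative Families}\label{sec:cancellative}

This section concerns a weakening of separability that behaves well under projection. We write $X\sd Y$ for the symmetric difference of two sets $X$ and $Y$.

\begin{definition}\label{def:canc}
Let $t\geq0$ be an integer. A family $\mG$ of sets is called $t$-cancellative if
\begin{align*}
X\sd Y\not\subseteq\bigcup_{W\in\mW}W
\end{align*}
for all distinct $X,Y\in\mG$ and all $\mW\subseteq\mG\setminus\{X,Y\}$ with $|\mW|\leq t$.
\end{definition}

For families with at least $t+2$ members, this agrees with the definition in~\cite{Furedi}. We need the following inequality, which allows members of different sizes.

\begin{proposition}\label{prop:weighted}
Let $k\geq2$ and $0<\lambda<1$. Every $(2k-2)$-cancellative family $\mG$ of subsets of an $m$-element set satisfies
\begin{align*}
\sum_{X\in\mG}\lambda^{|X|}\leq4k^2\lambda^{-k}(m+k)\big(1+c_k\lambda^k\big)^m .
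\end{align*}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:weighted}}

We begin with families whose members all have the same size. Up to a constant factor, the case $k=2$ of the next lemma is due to F\"uredi~\cite{Furedi}. For fixed $k$ and $r$, the order of magnitude $O(m^r)$ is due to Shangguan and Tamo~\cite{ST}. We include a proof because we need the dependence on $r$ when $r$ is proportional to $m$.

\begin{lemma}\label{lem:uniform}
Let $k\geq2$ and $r\geq1$. If $\mG$ is a $(2k-2)$-cancellative family of $kr$-element subsets of an $m$-element set, then
\begin{align}
|\mG|\binom{kr}{r}\leq2k\binom mr.\label{eq:uniform}
\end{align}
\end{lemma}

\begin{proof}
A \emph{decomposition} is a pair $(X,\pi)$ in which $X\in\mG$ and $\pi$ is an unordered partition of $X$ into $k$ parts of size $r$. Let $P$ be the number of such partitions of a $kr$-element set, and let $P'$ be the number of those having a prescribed $r$-element subset as a part. Counting the partitions with one marked part in two ways gives
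\begin{align}
kP=\binom{kr}{r}P'.\label{eq:double}
\end{align}

Given a collection of decompositions, define the \emph{degree} of an $r$-element set $T$ as the number of different members $X$ for which the collection contains some $(X,\pi)$ with $T\in\pi$. Start with all $|\mG|P$ decompositions. As long as some set $T$ has degree $1$ or $2$, choose such a set and delete all decompositions in which it is a part. Each step deletes at most $2P'$ decompositions, and no set $T$ is chosen twice. Hence at most $2P'\binom mr$ decompositions are deleted in total.

Suppose that \eqref{eq:uniform} fails. By \eqref{eq:double}, we then have $|\mG|P>2P'\binom mr$, so the final collection is nonempty. Every part of a decomposition in this collection has degree at least $3$. Choose a remaining decomposition $(X,\pi)$ and a part $T\in\pi$. Since $T$ has degree at least $3$, there is a remaining decomposition $(Y,\rho)$ with $Y\neq X$ and $T\in\rho$.

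The partitions $\pi$ and $\rho$ together have at most $2k-2$ parts other than $T$. These parts cover $X\sd Y$, because $T\subseteq X\cap Y$. Each of them lies in at least three members of $\mG$, and thus in a member different from both $X$ and $Y$. Therefore $X\sd Y$ is covered by at most $2k-2$ members of $\mG\setminus\{X,Y\}$, contrary to Definition~\ref{def:canc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
For $1\leq w\leq m$, let $\mG_w$ consist of the members of $\mG$ of size $w$, and put $r\triangleq\lceil w/k\rceil$. Add the same $kr-w<k$ new elements to every member of $\mG_w$. The symmetric differences do not change, so the new family is still $(2k-2)$-cancellative. Lemma~\ref{lem:uniform} gives
\begin{align}
|\mG_w|\leq2k\binom{m+k}{r}\Big/\binom{kr}{r}.\label{eq:layer}
\end{align}
The binomial distribution with parameters $kr$ and $1/k$ has $kr+1$ possible values, of which $r$ is the most likely. Since $kr+1\leq m+k$, it follows that
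\begin{align}
\binom{kr}{r}c_k^{\,r}
=\binom{kr}{r}\Big(\frac1k\Big)^{r}\Big(1-\frac1k\Big)^{kr-r}
\geq\frac1{kr+1}\geq\frac1{m+k}.\label{eq:mode}
\end{align}
Moreover, $\lambda^w\leq\lambda^{kr-k}$. Combining this with \eqref{eq:layer} and \eqref{eq:mode}, we get
\begin{align*}
|\mG_w|\lambda^w\leq2k\lambda^{-k}(m+k)\binom{m+k}{r}\big(c_k\lambda^k\big)^r .
\end{align*}
Each $r\geq1$ arises from at most $k$ values of $w$. The empty set contributes at most $1$, which is accounted for by the term $r=0$ below. Hence
\begin{align*}
\sum_{X\in\mG}\lambda^{|X|}
\leq2k^2\lambda^{-k}(m+k)\sum_{r\geq0}\binom{m+k}{r}\big(c_k\lambda^k\big)^r
=2k^2\lambda^{-k}(m+k)\big(1+c_k\lambda^k\big)^{m+k}.
\end{align*}
By \eqref{eq:ck}, we have $(1+c_k\lambda^k)^k\leq e^{1/2}<2$, and the proposition follows.
\end{proof}

\section{From a Separable Family to a Cancellative Family}\label{sec:projection}

We now obtain cancellative families on smaller ground sets from a separable family, and average Proposition~\ref{prop:weighted} over them.

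\begin{lemma}\label{lem:sep}
Every $s$-separable family $\mF$ with $|\mF|\geq s+1$ is $(s-1)$-cancellative.
\end{lemma}

\begin{proof}
Suppose that $X,Y\in\mF$ are distinct and that $X\sd Y$ is covered by a subfamily $\mW\subseteq\mF\setminus\{X,Y\}$ with $|\mW|\leq s-1$. Since $|\mF|\geq s+1$, we may enlarge $\mW$ inside $\mF\setminus\{X,Y\}$ until it has exactly $s-1$ members. Then $\mW\cup\{X\}$ and $\mW\cup\{Y\}$ are different subfamilies of size $s$ with the same union, a contradiction.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $t,j\geq0$, and let $\mF$ be a $(t+j)$-cancellative family of subsets of $[n]$. For members $Z_1,\dots,Z_j\in\mF$, not necessarily distinct, put
\begin{align}
I\triangleq[n]\setminus(Z_1\cup\dots\cup Z_j)
\quad\text{and}\quad
\mF'\triangleq\mF\setminus\{Z_1,\dots,Z_j\}.\label{eq:def-I}
\end{align}
Then the map $X\mapsto X\cap I$ is injective on $\mF'$, and its image is $t$-cancellative.
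\end{lemma}

\begin{proof}
Let $X,Y\in\mF'$ be distinct, and let $\mW\subseteq\mF'\setminus\{X,Y\}$ have at most $t$ members. The subfamily $\mW\cup\{Z_1,\dots,Z_j\}$ has at most $t+j$ members and contains neither $X$ nor $Y$. Hence some $i\in X\sd Y$ lies in none of its members. In particular $i\in I$, and so
\begin{align*}
i\in(X\cap I)\sd(Y\cap I)\quad\text{and}\quad i\notin\bigcup_{W\in\mW}(W\cap I).
\end{align*}
The choice $\mW=\emptyset$ proves injectivity. The general case then shows that the image is $t$-cancellative.
\end{proof}

From now on, fix $s$, $k$, $\lambda$ and $j=s+1-2k$ as in Theorem~\ref{thm:main}, and write
\begin{align}
a\triangleq\log\big(1+c_k\lambda^k\big),\qquad
b\triangleq\log\lambda^{-1},\qquad
K_n\triangleq j+4k^2\lambda^{-k}(n+k).\label{eq:abK}
\end{align}
Both $a$ and $b$ are positive.

\begin{proposition}\label{prop:average}
Let $\mF$ be a nonempty $(s-1)$-cancellative family of subsets of $[n]$, and let $p_i$ be the fraction of its members that contain $i$. Then
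\begin{align*}
\log|\mF|\leq\sum_{i=1}^n(1-p_i)^j(a+bp_i)+\log K_n .
\end{align*}
\end{proposition}

\begin{proof}
Fix $Z_1,\dots,Z_j\in\mF$, and define $I$ and $\mF'$ by \eqref{eq:def-I}. Since $s-1=(2k-2)+j$, Lemma~\ref{lem:projection} shows that the sets $X\cap I$ with $X\in\mF'$ are distinct and form a $(2k-2)$-cancellative family of subsets of $I$. Proposition~\ref{prop:weighted} applies to this family. There are at most $j$ members outside $\mF'$, and each of them is disjoint from $I$. Hence
\begin{align}
\sum_{X\in\mF}\lambda^{|X\cap I|}
\leq j+4k^2\lambda^{-k}(|I|+k)\,2^{a|I|}
\leq K_n2^{a|I|}.\label{eq:upper}
\end{align}
On the other hand, the average of $|X\cap I|$ over $X\in\mF$ is $\sum_{i\in I}p_i$. By the convexity of $x\mapsto\lambda^x=2^{-bx}$,
\begin{align}
\sum_{X\in\mF}\lambda^{|X\cap I|}\geq|\mF|\cdot2^{-b\sum_{i\in I}p_i}.\label{eq:lower}
\end{align}
Comparing \eqref{eq:upper} with \eqref{eq:lower} and taking logarithms, we obtain
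\begin{align}
\log|\mF|\leq\sum_{i\in I}(a+bp_i)+\log K_n.\label{eq:fixed}
\end{align}

Inequality \eqref{eq:fixed} holds for every choice of $Z_1,\dots,Z_j$. Choose these members independently and uniformly from $\mF$. A coordinate $i$ then belongs to $I$ with probability $(1-p_i)^j$, so
\begin{align*}
\E\Big[\sum_{i\in I}(a+bp_i)\Big]=\sum_{i=1}^n(1-p_i)^j(a+bp_i).
\end{align*}
Taking expectations in \eqref{eq:fixed} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation \eqref{eq:abK}, and note that $a+b=\log(\lambda^{-1}+c_k\lambda^{k-1})$. We claim that
\begin{align}
(1-p)^j(a+bp)\leq\frac{j^j}{(j+1)^{j+1}}\cdot\frac{(a+b)^{j+1}}{b^j}=R_{k,\lambda}(s),
\qquad p\in[0,\,1].\label{eq:amgm}
\end{align}
For $j=0$, this is the inequality $a+bp\leq a+b$. For $j\geq1$, take $j$ copies of $b(1-p)/j$ and one copy of $a+bp$. These $j+1$ nonnegative numbers have sum $a+b$, so the inequality of arithmetic and geometric means gives
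\begin{align*}
\Big(\frac{b(1-p)}{j}\Big)^{j}(a+bp)\leq\Big(\frac{a+b}{j+1}\Big)^{j+1}.
\end{align*}
This is equivalent to \eqref{eq:amgm}.

By Proposition~\ref{prop:average} and \eqref{eq:amgm}, every $(s-1)$-cancellative family $\mF$ of subsets of $[n]$ satisfies
\begin{align}
|\mF|\leq K_n2^{nR_{k,\lambda}(s)}.\label{eq:final}
\end{align}
Lemma~\ref{lem:sep} now gives
\begin{align*}
M_s(n)\leq\max\big\{s,\;K_n2^{nR_{k,\lambda}(s)}\big\}.
\end{align*}
For fixed $s$, $k$ and $\lambda$, the factor $K_n$ grows linearly in $n$. Hence $R(s)\leq R_{k,\lambda}(s)$, and optimizing over $k$ and $\lambda$ proves the theorem.\qed

\begin{remark}
By \eqref{eq:final}, the bound in Theorem~\ref{thm:main} also holds for the rate of $(s-1)$-cancellative families. In particular, for every $t\geq3$, the rate of $t$-cancellative families is less than $0.89/(t+1)$. This improves the bound $\log\frac{t+3}{t+2}$ of~\cite{Furedi} from which \eqref{eq:furedi} is derived.
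\end{remark}

\end{document}
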